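\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\begin{center}
{\LARGE\bf Field theories with an infinitely stiff vacuum: Force law and collisions for kinks with super-exponential tails}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
We determine the slow dynamics of two kinks whose super-exponential tails face each other. The results hold for the $(\psi\ln\psi)^2$ potential and for a class of (1+1)-dimensional theories containing tails of arbitrarily fast decay. The kink $H$ is nonlinearly stable. The force at separation $D$ is $\pm2H'(-D/2)^2$ to leading order, which is $\pm2\exp(D-2e^{D/2})$ in the $(\psi\ln\psi)^2$ model. Slow kink-kink collisions are elastic to leading order, and we find their trajectory. In the same model, a bubble of $\psi=0$ released from rest survives for a doubly exponential time, and a pair at the threshold energy separates as $2\ln\ln t$. These statements are proved for the full field equation, which cannot be linearized at $\psi=0$. We close by setting them against what is known for the $\phi^6$ model.

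\section{Introduction}
The interaction of distant kinks is governed by their tails. For exponential tails the force was found by Manton \cite{manton79}, who added the two tails and evaluated the stress between them. The resulting dynamics has been established rigorously for smooth double wells \cite{jkl,jl} and for two kinks of the $\phi^6$ model \cite{mout1,mout2}. Power-law tails do not obey a linear equation and need a different calculation \cite{manton19,christov}.

Kumar, Khare and Saxena \cite{kks} found a third kind of tail. The potential $V_0=\frac12(\psi\ln|\psi|)^2$ has the kink $\exp(-e^{-x})$. They showed that it is linearly stable, and inferred from its profile that interactions across the $\psi=0$ domain are super-exponential. Khare and Saxena \cite{ks} then did the same for the profile $\exp(-\exp(e^{-x}))$. Neither paper computes this force, and both leave collisions to future numerical work. To our knowledge these questions have remained open. The theorems for smooth potentials do not apply, because $V''$ diverges just where the tails overlap. The rigorous work we know on logarithmic nonlinearities \cite{ch,ferriere} concerns the milder term $\psi\ln|\psi|$ and fields without kinks.

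Here we obtain the force and the slow two-kink dynamics for both models, and for every further iterate of the exponential. For $V_0$ the results are
\begin{align}
F(D)&\sim2\exp\big(D-2e^{D/2}\big), \label{i1}\\
e^{D_{\min}/2}&=\ln\tfrac1v+\tfrac12\ln\big(8\ln\tfrac1v\big)+o(1), \label{i2}\\
t_c&\sim\frac{\pi}{4\sqrt2}\exp\big(e^{D/2}-\tfrac34D\big), \label{i3}\\
e^{D(t)/2}&=\ln t+\tfrac32\ln(2\ln t)+o(1). \label{i4}
\end{align}
These are the force at separation $D$, the closest approach of two kinks of small speed $v$, the collapse time of a bubble of width $D$, and the motion of a pair at the threshold energy. Our derivation makes no expansion about the vacuum. It combines the Bogomolny identity \cite{bog} with the conservation of momentum in a thin layer midway between the kinks.

Sec. 2 defines the class of theories. Sec. 3 proves nonlinear stability and locates the tails of a perturbed kink. Sec. 4 derives the force and applies it to collisions and bubbles. Sec. 5 turns to the $\phi^6$ model, and Sec. 6 lists what remains open.

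\section{A class of model field theories}
The field equation is
\be\label{eom}
\psi_{tt}-\psi_{xx}+V'(\psi)=0 .
\ee
We take $V\ge0$ to be even, of class $C^1$, and positive on $(0,1)$, with $V(0)=V(1)=0$. Near $\psi=1$ it is of class $C^2$, with $V''(1)>0$. The vacuum $\psi=0$ is described by the running mass $m(\psi)=\sqrt{2V(\psi)}/|\psi|$. We assume that $m$ is monotone for small $\psi>0$ and that, as $\psi\downarrow0$,
\be\label{hyp}
m(\psi)\to\infty,\qquad \frac{\psi m'(\psi)}{m(\psi)}\to0,\qquad \int_0\frac{d\psi}{\psi\,m(\psi)}=\infty .
\ee

Let $w$ be the odd function equal to $\sqrt{2V}$ on $[0,1]$ and to $-\sqrt{2V}$ beyond $1$. Put $W(\psi)=\int_0^\psi w$. The kink from $0$ to $1$ solves $H'=w(H)$ with $H(0)=1/e$, and its mass is $M=W(1)=\max W$. We write $G=H^{-1}$. As in \cite{kks}, $H(x)$ is called $B$, $H(-x)$ is $B'$, and $-H(-x)$ is $A$. For $V_0$ we have $m=\ln(1/\psi)$ and $M=1/4$.

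If the tail is $H(-x)=e^{-\Phi(x)}$, then $m=\Phi'$. The assumptions then say that $\Phi$ is eventually convex, $\Phi'\to\infty$ and $(1/\Phi')'\to0$. They admit Gaussian tails, the model of \cite{ks} (after rescaling $\psi$), and all towers of exponentials. Since $1/\Phi'$ may be any smooth convex function decreasing to zero, they admit tails faster than any prescribed rate.

Our small parameter is an amplitude $h\to0$, with which we associate
\be\label{scales}
m=m(h),\qquad \ep=mh^2,\qquad r=-G(h),\qquad v=\sqrt{2\ep/M}.
\ee
Constants $C,c$ and those implied by $O(\cdot)$ do not depend on $h$. By Eq. (\ref{hyp}), $m(Kh)\sim m$ for fixed $K>0$, $w'(h)\sim m$, and $m=h^{-o(1)}$. In particular $m\sqrt\ep\to0$. Integration and l'H\^opital's rule give
\be\label{rv1}
W(Kh)\sim\tfrac12K^2\ep,\qquad m[G(Kh)+r]\to\ln K,\qquad \int_h^{1/e}\frac{d\psi}{w^3}\sim\frac1{2m^3h^2}.
\ee
Since $m(hu)\le m|u|^{-1/4}$ for $|u|\le1$, we also have, uniformly for bounded $u$,
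\be\label{rv2}
\frac{w(hu)}{mh}\to u,\qquad \frac{V'(hu)}{m^2h}\to u .
\ee

Because $V'$ is not Lipschitz, we specify what a solution is. It is a continuous function that satisfies d'Alembert's integral form of Eq. (\ref{eom}) with finite-energy data. Along characteristics $(\partial_t\mp\partial_x)(\psi_t\pm\psi_x)=-V'(\psi)$. Multiplying by $\psi_t\pm\psi_x$ gives, in the sense of distributions,
\be\label{cons}
\cE_t+p_x=0,\qquad p_t+T_x=0,
\ee
where $\cE=\frac12(\psi_t^2+\psi_x^2)+V$, $p=-\psi_t\psi_x$ and $T=\cE-2V$. As $|p|\le\cE$, energy travels at most at unit speed and $E=\int\cE\,dx$ is conserved.

Global solutions exist. Indeed, replace $V$ by smooth even approximations $V_j\ge0$. The energy in light cones makes the corresponding fields locally bounded and equicontinuous, so a subsequence converges locally uniformly to a solution. This solution inherits any parity of the data. The same compactness holds for solutions with bounded energies and bounded initial fields.

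Our results hold for every solution, so uniqueness is not needed. For $V_0$ it is easily shown. On bounded sets, $|V_0'(a)-V_0'(a')|\le c^2V_0'(|a-a'|)$ when $|a-a'|$ is small. While it is small, the uniform distance $\delta(t)$ between two solutions with equal data therefore obeys $\delta(t)\le c^2\int_0^t(t-t')V_0'(\delta)\,dt'$. The function $H(ct-R)$ obeys the strict opposite inequality. Hence $\delta(t)<H(ct-R)$ for all large $R$, and $\delta=0$.

\section{Kinks, kink pairs and their nonlinear stability}
Consider fields with $\psi(-\infty)=\sigma$ and $\psi(+\infty)=1$, where $\sigma=-1$ describes $(A,B)$ and $\sigma=+1$ describes $(B',B)$. We call such a field a {\it pair of size $h$} if
\be
E\le2M+O(\ep),\qquad \mu:=\min_x|\psi|=O(h).
\ee
For $\sigma=-1$ we have $\mu=0$, so this property is conserved in time. Let $a_-$ and $a_+$ be the first and last points where $|\psi|=1/e$. Choose any $z$ with $\psi(z)=O(h)$, and put $\kappa={\rm sgn}(x-z)$ and $b=\psi_x-\kappa w(\psi)$. Completing the square on each side of $z$ gives
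\be\label{bog}
\tfrac12\int(\psi_t^2+b^2)\,dx=E-2M+2W(\psi(z))=O(\ep).
\ee
We argue on $x>z$. The other side follows by considering $\sigma\psi(-x)$.

\medskip\noindent{\bf A. Stability.}
{\it A pair of size $h$ satisfies
\be\label{shape}
\|\psi-H(x-a_+)-\sigma H(a_--x)\|_{L^2\cap L^\infty}=O(\sqrt\ep).
\ee
A solution joining $0$ to $1$ with $E\le M+\ep$ stays for all time within $O(\sqrt\ep)$ of a translate of $H$ in the same norm.}

For smooth potentials, stability of this kind is due to Henry, Perez and Wreszinski \cite{hpw}. To prove it here, note that for $z\le x\le x'$,
\be\label{mono}
W(\psi(x'))-W(\psi(x))=\int_x^{x'}(w^2+wb)\ge-\tfrac14\|b\|_2^2=-O(\ep).
\ee
Thus $W(\psi)$ is almost increasing. It follows that $|\psi|\le1/2$ on $[z,a_+]$ and $1/e\le\psi\le1+o(1)$ on $[a_+,\infty)$.

Fix $\delta$ such that $w'\ge1$ for $0<|\psi|\le\delta$ and $w'\le-c$ for $|\psi-1|\le\delta$. Since $\int w^2dx\le2E$, the set where $\delta/2\le|\psi|\le1-\delta/2$ has bounded measure. By Eq. (\ref{mono}) there is then a fixed $R$ such that $|\psi|\le\delta$ on $[z,a_+-R]$ and $|\psi-1|\le\delta$ beyond $a_++R$. We enlarge $R$ so that $H(x-a_+)$ obeys the same bounds.

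The difference $g=\psi-H(x-a_+)$ solves $g_x=\Gamma g+b$ with $g(a_+)=0$, where $\Gamma$ is a difference quotient of $w$. To the left of $a_+$ we have $\Gamma\ge-C$, and $\Gamma\ge1$ at distances greater than $R$. To the right we have $\Gamma\le C$, and $\Gamma\le-c$ at distances greater than $R$. The divergence of $w'$ therefore has the favorable sign, and integration away from $a_+$ gives
\[
|g(x)|\le C\int_z^\infty e^{-c|x-x'|}|b(x')|\,dx' .
\]
Hence $g=O(\sqrt\ep)$ in $L^2\cap L^\infty(z,\infty)$. In particular $H(z-a_+)=O(\sqrt\ep)$. Since $H'\ge H$ in the tail, the part of $H(x-a_+)$ on $x<z$ is equally small. This proves Eq. (\ref{shape}). For one kink the same argument applies with $z=-\infty$ and $\frac12\int(\psi_t^2+b^2)\,dx=E-M$.

While a solution is a pair of size $h$, Eq. (\ref{bog}) gives $\|\psi(t)-\psi(t')\|_2\le C\sqrt\ep\,|t-t'|$. Compare the two profiles (\ref{shape}) on a unit interval just outside the outer of the two centers. This yields
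\be\label{lip}
|a_\pm(t)-a_\pm(t')|\le C\sqrt\ep\,(1+|t-t'|)
\ee
whenever the right side is small.

\medskip\noindent{\bf B. The tails.}
The error in Eq. (\ref{shape}) is much larger than $h$, so the overlap region needs a finer estimate. Let $\theta>0$ be small, with $\theta\ge|\psi(z)|$. Let $x_\theta\ge z$ be a point where $\psi=\theta$ and beyond which $\psi\ge\theta$. On $[x_\theta,a_+]$ we have $w(\psi)\ge w(\theta)$ and $1=(\psi_x-b)/w$. Therefore
\[
a_+-x_\theta=-G(\theta)-\int_{x_\theta}^{a_+}\frac bw\,dx,\qquad
Y:=\int_{x_\theta}^{a_+}\frac{dx}{w^2}\le\int_\theta^{1/e}\frac{d\psi}{w^3}+\frac{\|b\|_2\sqrt Y}{w(\theta)^2}.
\]
Solving for $\sqrt Y$ and using the Cauchy-Schwarz inequality, we find
\be\label{phase}
|x_\theta-a_+-G(\theta)|\le\|b\|_2\Big(\int_\theta^{1/e}\frac{d\psi}{w^3}\Big)^{1/2}+\frac{\|b\|_2^2}{w(\theta)^2}.
\ee
Take $\theta=Kh$ with $K$ large and fixed. Eqs. (\ref{rv1}), (\ref{mono}) and (\ref{phase}) give
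\be\label{tail}
m(x_{Kh}-a_++r)=\ln K+O(1/K)+o(1),\qquad |\psi|\le2Kh\ \text{ on }[z,x_{Kh}].
\ee
The constant in $O(1/K)$ does not depend on $K$. Consequently, for each fixed $\Lambda\ge0$,
\be\label{gap}
\psi=O(h)\quad\text{for}\quad a_-+r-\Lambda/m\le x\le a_+-r+\Lambda/m .
\ee

\medskip\noindent{\bf C. Positions.}
The points $a_\pm$ may jump by $O(\sqrt\ep)$. As differentiable substitutes for $\pm a_\pm$ and for the separation we use
\be\label{alpha}
\alpha_\pm=\int_{\pm x>0}\Big(1-\frac{W(\psi)}M\Big)dx-c_0,\qquad D=\alpha_++\alpha_-,
\ee
where $c_0=\int[1_{x>0}-W(H)/M]\,dx$. Then $M\dot\alpha_\pm=-\int_{\pm x>0}w\psi_t\,dx$.

Suppose $\psi(0)=O(h)$, and take $z=0$. With $H=H(x-a_+)$,
\[
M(\alpha_+-a_+)=\int_0^\infty[W(H)-W(\psi)]\,dx+\int_{-\infty}^0W(H)\,dx .
\]
The first integrand is bounded by $(|w(\psi)|+w(H)+C|g|)|g|$ and the second by $HH'$. Using also $w=\kappa(\psi_x-b)$, we obtain
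\be\label{pos}
\alpha_\pm=\pm a_\pm+O(\sqrt\ep),\qquad M\dot\alpha_\pm=P_\pm+O(\ep),\qquad P_\pm:=\pm\int_{\pm x>0}p\,dx .
\ee
Since $D$ is translation invariant, every pair of size $h$ has $D=a_+-a_-+O(\sqrt\ep)$ and $M\dot D=\int\kappa p\,dx+O(\ep)$.

\section{Interactions and collisions}
\noindent{\bf A. The force law.}
{\it Let $s=mvt$. Consider a sequence of solutions, with $h\to0$, that are pairs of size $h$ for $s$ in a compact interval $J\ni0$. Assume $\pm a_\pm=r+O(1/m)$ at $s=0$. Then, along a subsequence, $q_\pm=m(\alpha_\pm-r)$ converge in $C^1(J)$ to a solution of}
\be\label{toda}
q_+''=q_-''=-\sigma e^{-q_+-q_-}.
\ee

Primes on $q_\pm$ denote $d/ds$. By Eqs. (\ref{rv1}) and (\ref{rv2}), $H'(-D/2)\sim mh\,e^{-(q_++q_-)/2}$. So Eq. (\ref{toda}) is Newton's law $M\ddot\alpha_\pm=-\sigma F(D)$ with
\be\label{force}
F(D)=2H'(-D/2)^2 .
\ee
The pair $(A,B)$ repels and $(B',B)$ attracts with the same strength. For $V_0$ this is Eq. (\ref{i1}). The hypothesis allows radiation of any frequency, with as much energy as the interaction itself.

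{\it Rescaling.} By Eq. (\ref{lip}), $\pm a_\pm=r+O(1/m)$ on all of $J$. By Eq. (\ref{gap}) we may take $z=0$. Put
\[
y=mx,\qquad u=\frac\psi h,\qquad (\xi,\beta,\omega)=\frac{(\psi_t,\,b,\,w(\psi))}{mh}.
\]
On bounded sets of $y$, $u$ is bounded and $\omega=u+o(1)$. Eqs. (\ref{bog}) and (\ref{eom}) become
\be\label{resc}
\int_{-\infty}^{\infty}(\xi^2+\beta^2)\,dy\le C,\qquad v\xi_s-u_{yy}+u=o(1),
\ee
the second holding locally in $y$. For $y>0$ we have $u_y=\omega+\beta$ and $T=m^2h^2[\frac12(\xi^2+\beta^2)+\omega\beta]$.

{\it Momentum balance.} By Eq. (\ref{pos}), $q_+'=P_+/(Mv)+o(1)$, which is bounded. Fix $\Lambda\ge1$. Inserting the weight $\min(y/\Lambda,1)$ in $P_+$ changes it by $O(\ep)=o(v)$. Eq. (\ref{cons}) then gives, uniformly in $s_1,s_2\in J$,
\be\label{bal}
q_+'(s_2)-q_+'(s_1)=\frac1{2\Lambda}\int_{s_1}^{s_2}\!\!\int_0^\Lambda\big[\tfrac12(\xi^2+\beta^2)+\omega\beta\big]dy\,ds+o(1).
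\ee
With $\Lambda=1$ the right side is $O(|s_2-s_1|)+o(1)$. Hence a subsequence of $q_+$, and likewise of $q_-$, converges in $C^1(J)$.

{\it The field in the layer.} By Eq. (\ref{tail}), $u=K$ at $y_K=q_++\ln K+O(1/K)+o(1)$. Integrating $u_y=u+\beta+o(1)$ backward from this point gives
\[
u=Ke^{y-y_K}-\int_y^{y_K}e^{y-y'}\beta\,dy'+o(1),\qquad 0\le y\le y_K .
\]
The first term is $e^{y-q_+}[1+O(1/K)+o(1)]$. The $L^2$ norm of the integral is at most $\|\beta\|_2$. Choose $K\ge e^\Lambda$ so large that $y_K>\Lambda$, and argue in the same way for $y<0$. Then
\be\label{layer}
\|u-e^{y-q_+}\|_{L^2(0,\Lambda)}+\|u-\sigma e^{-y-q_-}\|_{L^2(-\Lambda,0)}\le C+o(1),
\ee
with $C$ independent of $\Lambda$ and $s$.

{\it The limit.} Along a further subsequence, $u$ tends to some $\bar u$ weakly in $L^2_{\rm loc}(J\times\mathbb R)$. By Eq. (\ref{resc}), $\bar u_{yy}=\bar u$, so $\bar u=c_+(s)e^y+c_-(s)e^{-y}$. Letting $\Lambda\to\infty$ in Eq. (\ref{layer}) forces $c_-=\sigma e^{-q_-}$. For $y>0$, therefore, $\beta$ converges weakly to $\bar u_y-\bar u=-2\sigma e^{-y-q_-}$.

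In Eq. (\ref{bal}) the term $\xi^2+\beta^2$ contributes $O(1/\Lambda)$. By Eq. (\ref{layer}), replacing $\omega$ by $e^{y-q_+}$ also costs $O(1/\Lambda)$. What remains is linear in $\beta$, so the limit functions satisfy
\[
q_+'(s_2)-q_+'(s_1)=-\sigma\int_{s_1}^{s_2}e^{-q_+-q_-}ds+O(1/\Lambda).
\]
We now let $\Lambda\to\infty$. The same argument applies to $q_-$, and Eq. (\ref{toda}) is proved.

\medskip\noindent{\bf B. Kink-kink collisions.}
Let $\sigma=-1$. Given a small speed $v$, define $h,m,\ep,r$ by Eq. (\ref{scales}), and let $\gamma=(1-v^2)^{-1/2}$. At each time take $z$ to be any zero of $\psi$. For $\nu=\pm v$ put
\be\label{N}
N_\nu=\int n_\nu\,dx,\qquad n_\nu=\tfrac12(\psi_t+\nu\kappa\psi_x)^2+\tfrac12(\psi_x/\gamma-\kappa w)^2 .
\ee
Both squares vanish for a boosted kink moving away from $z$ with velocity $\nu$. Thus $N_\nu$ measures the radiation together with any error in the velocities.

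{\it Let $v\to0$, and suppose that at $t=0$
\be\label{data}
a_\pm=\pm X,\qquad Q:=m(X-r)\to\infty,\qquad N_{-v}\le v^2Q^{-16}.
\ee
Put $s=mvt-Q-\ln2$ and $\eta=v+\sup_{0<\psi\le v}|\psi m'(\psi)/m(\psi)|$. Then for each fixed $k>0$, uniformly for $t\ge0$ and $s\le e^{k/\eta}$,
\begin{gather}
\dot\alpha_\pm=v\,[\tanh s+o(1)],\qquad \alpha_\pm=r+\frac{\ln\cosh s+o(1+\max(s,0))}m, \label{traj}\\
N_v=2Mv^2\,[1-\tanh s+o(1)]. \label{elastic}
\end{gather}
If the solution is odd in $x$, these formulas hold uniformly for all $t\ge0$.}

The kinks therefore turn around at $D_{\min}=2r+o(1/m)$ and leave with speed $v(1+o(1))$. A vanishing fraction of their kinetic energy is radiated. For $V_0$ we have $m=e^r$ and $8me^{-2m}=v^2$, which gives Eq. (\ref{i2}). In that model $\eta\sim1/\ln(1/v)$, so even without symmetry the result lasts for any power of $1/v$ after the collision.

The usual collision data satisfy Eq. (\ref{data}), however fast $Q$ grows. They are the odd field $H_1-H_2$ and its time derivative at $t=0$, where $H_{1,2}=H(\gamma(\pm x-X+vt))$. Here $a_\pm=\pm X+O(h)$, a shift that changes $Q$ by $o(1)$. On $x>0$ the two brackets in $n_{-v}$ equal $-2v\gamma w(H_2)$ and $w(H_1)+w(H_2)-w(H_1-H_2)$. Both are $O(w(H_2))$, because $w'(\psi)\sim m(\psi)$ and $m(\psi)$ is monotone near zero. Hence $N_{-v}\le CW(H(-X))\le C\ep e^{-Q}$.

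{\it Energy.} We begin the proof at $t=0$, where $N_{-v}=o(v^2)$. Since $\int\kappa w\psi_x\,dx=2M$, we get $\|\psi_x\|_2^2\to2M$, $\|\psi_t\|_2^2\sim2Mv^2$ and $\|b\|_2=o(v)$. Eq. (\ref{bog}) gives $E=2M+Mv^2+o(v^2)$, so the solution is always a pair of size $h$. Expanding the squares, we have
\be\label{point}
\cE-\nu\kappa p=n_\nu+\gamma^{-1}\kappa\,\partial_xW(\psi),
\ee
and hence
\be\label{Nint}
N_\nu=E-\frac{2M}\gamma-\nu\int\kappa p\,dx=2Mv^2-\nu M\dot D+o(v^2).
\ee
Thus Eq. (\ref{elastic}) follows from Eq. (\ref{traj}).

{\it The energy between distant kinks.} For large $|s|$ define $\lambda$ and $\ell$ by $2\lambda=2m\ell=|s|-\ln2$, and take $\nu=v\,{\rm sgn}\,s$. We work under the assumption
\be\label{boot}
m(\pm a_\pm-r)\ge\tfrac32\lambda,
\ee
which we shall recover with room to spare. By Eq. (\ref{lip}) the left side jumps only by $o(1)$, so this is a valid continuity argument.

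By Eq. (\ref{gap}), $\psi=O(h)$ for $|x|\le3\ell/2$. There $w^2\ge mW$, so that
\[
\kappa\,\partial_xW\ge\tfrac\gamma2\big[w^2-(\psi_x/\gamma-\kappa w)^2\big]\ge\tfrac m2W-\gamma n_\nu .
\]
Integrate from $x=\pm\ell$ over a distance $\ell/2$, moving away from $z$. This gives $W(\psi(\pm\ell))\le\gamma N_\nu+C\ep e^{-\lambda/4}$. Let $\Omega$ be the smallest interval containing $\pm\ell$ and $z$, and let $E_\Omega=\int_\Omega\cE\,dx$. Integrating Eq. (\ref{point}) over $\Omega$, we find
\be\label{EO}
(1-v)E_\Omega\le3N_\nu+C\ep e^{-\lambda/4}.
\ee
In $M\dot\alpha_\pm=-\int_{\pm x>0}w\psi_t\,dx$, move the endpoint from $0$ to $z$ and replace $\psi_t$ by $-\nu\kappa\psi_x$. The result is
\be\label{vel}
\dot\alpha_\pm=\nu+O\big(\sqrt{N_\nu}+E_\Omega\big).
\ee

To control $N_\nu$ we use a localized momentum, as in \cite{mmt,jkl}, with a virial correction. Let $\chi$ be smooth and odd, with $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le9/8$. Define
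\[
Z=E-\frac{2M}\gamma-\nu\int\chi(x/\ell)\,p\,dx+\frac\nu{2\ell}\int\chi'(x/\ell)\,\psi\psi_t\,dx .
\]
On $[-\ell,\ell]$ we have $m^2\psi^2\le C\cE$, so $|Z-N_\nu|\le CvE_\Omega$. For small $v$, Eq. (\ref{EO}) then gives
\be\label{equiv}
0\le N_\nu\le2Z+C\ep e^{-\lambda/4},\qquad E_\Omega\le\tfrac{16}5|Z|+C\ep e^{-\lambda/4}.
\ee
The field equation implies
\[
T=\psi_x^2+\tfrac14(\partial_t^2-\partial_x^2)\psi^2+V\,\frac{\psi m'(\psi)}{m(\psi)} .
\]
Since $h=o(v)$, the last term is at most $\eta\cE$ in modulus on $[-\ell,\ell]$. Now differentiate $Z$ using Eq. (\ref{cons}). The correction cancels $\partial_t^2\psi^2$. The term $\partial_x^2\psi^2$ is integrated by parts twice, and the terms containing $\dot\ell=\nu/2$ carry an extra factor $v\le\eta$. We obtain
\be\label{Zdot}
\dot Z=-\frac\nu\ell\int\chi'(x/\ell)\,\psi_x^2\,dx+O\Big(\frac v\ell\,(\eta+\lambda^{-2})E_\Omega\Big).
\ee

{\it Approach.} Initially $\lambda=Q/2$, and Eq. (\ref{boot}) holds. While $\lambda$ exceeds a large fixed constant, Eqs. (\ref{equiv}) and (\ref{Zdot}) give
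\[
|dZ/d\lambda|\le5E_\Omega/\lambda\le16|Z|/\lambda+C\ep e^{-\lambda/4}.
\]
As $\lambda$ decreases, $\lambda^{16}|Z|$ can thus grow by at most $C\ep$. By Eq. (\ref{data}) it starts at $O(\ep)$. Hence $N_{-v}+E_\Omega\le Cv^2\lambda^{-16}$, and Eq. (\ref{vel}) yields
\be\label{in}
\dot\alpha_\pm=-v[1+O(\lambda^{-8})],\qquad m(\alpha_\pm-r)=-s-\ln2+O(\lambda^{-7})+o(1).
\ee
This recovers Eq. (\ref{boot}).

{\it Encounter.} Part A, with the origin of $s$ shifted, now applies on every compact interval of $s$. The only solution of Eq. (\ref{toda}) with the behavior (\ref{in}) as $s\to-\infty$ is $q_\pm=\ln\cosh s$. This proves Eq. (\ref{traj}) for $s\le S$, with any fixed $S$.

{\it Departure.} At $s=S$, for large $S$, Eq. (\ref{boot}) holds and $N_v\le v^2[Ce^{-2S}+o(1)]$. The first term of Eq. (\ref{Zdot}) is now nonpositive. So, by Eq. (\ref{equiv}),
\[
dZ/d\lambda\le C\lambda^{-1}(\eta+\lambda^{-2})\big(Z+C\ep e^{-\lambda/4}\big).
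\]
Up to $s=e^{k/\eta}$ the integral of $\lambda^{-1}(\eta+\lambda^{-2})$ is at most $k+1$. Gronwall's inequality gives $N_v\le C_kv^2[e^{-S/8}+o(1)]$. By Eq. (\ref{vel}), $|\dot\alpha_\pm-v|\le C_kv[e^{-S/16}+o(1)]$, which recovers Eq. (\ref{boot}) if $S$ is large. Letting $v\to0$ and then $S\to\infty$ completes the proof of Eq. (\ref{traj}).

{\it Odd solutions.} Here we use the monotonicity of $P_+$, as Moutinho did for $\phi^6$ \cite{mout2}. Take $z=0$. With the weight $\min(x/\delta,1)$ inserted, the time derivative of $P_+$ is $\delta^{-1}\int_0^\delta T\,dx\ge-\max_{[0,\delta]}V(\psi)$. This bound tends to zero with $\delta$, so $P_+$ is nondecreasing. By Eq. (\ref{pos}), $\dot\alpha_\pm\ge v[\tanh S-o(1)]$ for all $s\ge S$. On the other hand, $N_v\ge0$ in Eq. (\ref{Nint}) gives $\dot\alpha_\pm\le v+o(v)$. Hence Eq. (\ref{traj}) holds for all $t\ge0$.

\medskip\noindent{\bf C. Bubbles of $\psi=0$.}
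Let $\sigma=+1$ and $E\le2M$. Denote by $m_D$ and $v_D$ the scales (\ref{scales}) belonging to $h_D=H(-D/2)$, and define the time
\be
\tau(D)=\frac1{m_Dv_D}=\frac{\sqrt{M/2}}{h_D\,m_D^{3/2}} .
\ee

{\it (i) Fix a sufficiently small $\mu_0>0$. A solution released from rest, with separation $D_0$ and $\mu(0)\to0$, first reaches $\mu=\mu_0$ at the time $t_c\sim\frac\pi2\tau(D_0)$.}

{\it (ii) There is a solution with $E=2M$ and $\mu(t)\to0$ as $t\to\infty$. Every such solution satisfies $\tau(D(t))\sim t$.}

No symmetry is assumed. For $V_0$ we have $\tau=8^{-1/2}\exp(e^{D/2}-3D/4)$, which gives Eqs. (\ref{i3}) and (\ref{i4}). In the model of \cite{ks}, statement (ii) gives $D\sim2\ln\ln\ln t$.

{\it The local law.} First, $\mu>0$. Otherwise Eq. (\ref{bog}) gives $b=0$, and Eq. (\ref{phase}) gives $x_\theta\to-\infty$ as $\theta\to0$, although $x_\theta\ge z$. If $\mu$ is small, the field is a pair of size $\mu$. Apply Eq. (\ref{phase}) on both sides of a minimum point $z=x_\mu$. It gives $D/2=-G(\mu)+O(1/m(\mu))$, that is,
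\be\label{comp}
c\mu\le h_D\le C\mu .
\ee
Put $\rho=\dot D/(2v_D)$. By Eqs. (\ref{bog}) and (\ref{comp}), $\rho$ is bounded while $\mu$ is small. By Eq. (\ref{hyp}),
\be\label{taudot}
\frac d{dt}\tau(D)=[1+o(1)]\,\rho\qquad(\mu\to0).
\ee

Take any sequence of solutions and times at which $\mu\to0$. Center the pairs, and rescale about those times with $h=h_D$. As long as $q=m(D/2-r)$ is bounded, Eq. (\ref{comp}) shows that the fields are pairs of size $h$. Then $q'$ is bounded and part A applies. A subsequence therefore converges in $C^1_{\rm loc}$, on the whole interval of existence of the limit, to a solution of
\be\label{att}
q''=-e^{-2q},\quad q(0)=0,\qquad\text{with}\quad\rho=q'e^q,\quad \rho'=e^{-q}(\rho^2-1).
\ee

{\it No return.} We claim that, for small $\mu_0$, $\rho$ cannot rise from $-3/4$ to $-1/2$ while $\mu\le\mu_0$. Otherwise there are such crossings with $\mu\to0$, during which $\rho\le-1/2$. Rescale at their final times. By Eq. (\ref{att}), the limit has $\rho>-1/2$ on some interval $[-s_0,0)$. By uniform convergence the crossings begin before $s=-s_0$, and yet $\rho>-1/2$ at $s=-s_0$. This is a contradiction. By Eq. (\ref{taudot}), once $\rho\le-3/4$, the quantity $\tau(D)$ decreases at a rate of at least $1/4$ until $\mu=\mu_0$.

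{\it Collapse.} For data at rest the limit is $q=\ln\cos s$, with $\rho=-\sin s$. Fix $S<\pi/2$ close to $\pi/2$. At the time $S\tau(D_0)$ we have $\rho<-3/4$ and $\tau(D)\sim\tau(D_0)\cos S$. The remaining time is at most $[4\cos S+o(1)]\tau(D_0)$. Letting $S\to\pi/2$ proves (i).

{\it The threshold law.} Suppose $\mu(t)\to0$, so that $D\to\infty$. Let $\rho_0$ be a limit point of $\rho(t)$, and rescale along the corresponding times. In Eq. (\ref{att}), $\rho^2=1+(\rho_0^2-1)e^{2q}$. If $\rho_0>1$, then $q$ and $\rho$ grow without bound, whereas $\rho$ is bounded. If $\rho_0<1$, then $q\to-\infty$ and $\rho$ falls below $-3/4$. After that $D$ decreases forever, which is also impossible. Hence $\rho\to1$, and Eq. (\ref{taudot}) gives $\tau(D(t))\sim t$.

{\it Existence.} We use the compactness scheme of \cite{merle,jl}. Let $\psi_j$ be an even solution released from rest at $H(|x|-j)$. Its energy is $2M-2W(H(-j))$. Let $t_j$ be its collapse time, and consider $\psi_j(t_j-t,x)$. These fields have $\mu=\mu_0$ at $t=0$. By the proof of (i), they satisfy
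\[
\mu\le\mu_0,\qquad t/4\le\tau(D)\le C(1+t)
\]
on intervals of $t\ge0$ whose lengths tend to infinity.

A subsequence converges locally uniformly to a solution $\psi\ge0$ with $E\le2M$. By Fatou's lemma its separation (\ref{alpha}) is finite, so $\psi\to1$ as $|x|\to\infty$. At each fixed $t$ the minima of the approximating fields lie in the bounded region $|x|\le D/2+1$. Thus Eq. (\ref{comp}) and $\tau(D)\ge t/4$ give $\mu(t)\to0$ for the limit. Finally, Eq. (\ref{bog}) gives $E\ge2M-2W(\mu(t))$, so $E=2M$. This proves (ii).

\section{Comparison with the $\phi^6$ model}
The potential $\frac12\phi^2(1-\phi^2)^2$ has the same vacua as $V_0$ and the same kink mass $1/4$. Its tail is $H\sim e^x$, and its running mass tends to $1$. If we formally set $m=1$, Eq. (\ref{force}) becomes Manton's force $2e^{-D}$ \cite{manton19}. Eq. (\ref{traj}) becomes $D=\ln[(8/v^2)\cosh^2s]$, which up to a change of units is Moutinho's trajectory \cite{mout1,mout2}. The threshold law becomes $D\sim2\ln t$, as proved for symmetric double wells in \cite{jkl}.

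The logarithmic model differs in three ways. (i) The closest approach grows as $2\ln\ln(1/v)$ rather than $2\ln(1/v)$. (ii) The velocity reverses over a distance $1/m\sim1/\ln(1/v)$ rather than a distance of order one. Slow kinks thus bounce like hard rods, although their own width is fixed. (iii) The two tails obey an approximately linear equation only in a thin layer around the midpoint. Manton's prescription, evaluated exactly at the midpoint, would suggest Eq. (\ref{force}). Sec. 4 shows that this value is correct and that radiation does not alter it.

For the odd $\phi^6$ collision, Moutinho bounds the inelasticity by every power of $v$ \cite{mout2}. That is much sharper than our $o(v)$, but it rests on expansions to all orders that need a smooth potential. Our argument uses only one derivative of $V$ at $\psi=0$ and also covers data without reflection symmetry.

\section{Conclusion}
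Kinks with super-exponential tails are nonlinearly stable, and their slow motion is governed by the force $2H'(-D/2)^2$ throughout the class (\ref{hyp}). After rescaling by the running mass, all these theories share the same two-body equation. From it we obtained the collision trajectory, the lifetime of a bubble and the iterated-logarithm motion at the threshold energy.

Several questions remain. Our errors tend to zero without an explicit rate, so the amount of radiation in a collision is undetermined. For asymmetric collisions we control a long but finite time. We have not shown that the threshold solution is unique. Collisions at finite speed, the fate of a bubble after it collapses, and the conversion of $(B,B')$ into $(A',A)$ proposed in \cite{kks} involve overlapping cores and lie outside the present method.

\end{document}
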